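\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\RR}{\mathbb R}
\newcommand{\veps}{\varepsilon}
\newcommand{\bi}{\mathbf i}
\newcommand{\dbox}{\overline{\dim}_{\rm B}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\len}{len}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Non-dissective coverings by planks and ordering of the normals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to constants depending only on $d$, how many planks of width
$\veps$ with arbitrary normals are needed to cover a convex body of $\RR^d$ by
translates without ever disconnecting the uncovered part. For the unit ball the
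answer is $\veps^{-d/2}$, which solves a problem of Kupavskii and Pach. We also
show that, for normals taken in a set $\Lambda$, a large total width is
sufficient if and only if $\Lambda$ lies on a Lipschitz curve.
\end{abstract}

\maketitle

\section{Introduction}

By Bang's theorem \cite{Bang}, planks which cover a convex body must have a
large total width. Possible converses of this statement have been studied for
forty-five years. We first fix the vocabulary. A \emph{plank of width $w$} in
$\RR^d$, $d\geq2$, is the closed region between two parallel hyperplanes at
distance $w$. A finite family of planks \emph{admits a non-dissective covering}
of a convex set $K$ if one can order the planks and choose translates
$P_1,\dots,P_n$ of them such that each set
\[K_j=K\setminus(P_1\cup\dots\cup P_j)\]
is connected or empty, and $K_n$ is empty. We write $N(K,\veps)$ for the least
$n$ such that every family of $n$ planks of width $\veps$ admits a
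non-dissective covering of $K$. The Euclidean unit ball is denoted by $B^d$.

Groemer \cite{Gr} and Makai and Pach \cite{MP} asked whether planks of large
total width can always be translated so as to cover $B^d$. This is true in the
plane, where $N(B^2,\veps)$ has order $\veps^{-1}$. In higher dimension,
Groemer's greedy algorithm gives $N(B^d,\veps)\leq C\veps^{-(d+1)/2}$, and this
exponent is optimal if the order of the planks is imposed (see the account in
\cite{KP26}). If the connectedness requirement is dropped, then
$C\veps^{-1}\log(1/\veps)$ planks are enough \cite{KP17}.

Kupavskii and Pach \cite{KP26} asked for the value of $N(B^d,\veps)$ and proved
\[c\,\veps^{-4/3}\leq N(B^3,\veps)\leq C\veps^{-7/4}.\]
For $d>3$ they outlined a lower bound with exponent $2(d-1)/d$ and an upper
bound with exponent $\frac{d+1}2-\frac{d-1}{d^2-d+2}$, and they expected
neither to be sharp. These are the best bounds we know of. We now describe our
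results. Throughout, $c$ and $C$ are positive constants which depend only on
$d$ and may change from line to line, $X\asymp Y$ means $cY\leq X\leq CY$, and
$|E|$ is the volume of $E$.

\subsection{The number of planks}

Our main result closes the gap in every dimension.

\begin{theorem}\label{thm:ball}
For all $d\geq2$ and all $\veps\in(0,1]$, $N(B^d,\veps)\asymp\veps^{-d/2}$.
\end{theorem}

Thus the exponent in $\RR^3$ is $3/2$, and for $d\geq3$ the freedom to choose
the order saves a factor of order $\veps^{-1/2}$. Theorem \ref{thm:ball} is the
case $K=B^d$ of a formula valid for all convex bodies, however thin or
elongated.

\begin{theorem}\label{thm:body}
For all $d\geq 2$, all convex bodies $K\subset\RR^d$ and all $\veps>0$,
\[N(K,\veps)\asymp\frac{\diam K}{\veps}
+\left(\frac{|K+\veps B^d|}{\veps^d}\right)^{1/2}.\]
\end{theorem}

\subsection{Restricted sets of normals}

In the plane, and for the moment curve considered in \cite{KP17}, the normals
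come with a natural order and a large total width is enough. We characterize
the sets of normals for which this happens. A \emph{Lipschitz curve} is the
image of $[0,1]$ under a Lipschitz map.

\begin{theorem}\label{thm:curve}
Let $\Lambda\subset S^{d-1}$ be nonempty. The following are equivalent.
\begin{enumerate}[(a)]
\item There is $W>0$ such that every finite family of planks with normals in
$\Lambda$ and total width at least $W$ admits a non-dissective covering of
$B^d$.
\item $\Lambda$ is contained in a Lipschitz curve.
\end{enumerate}
\end{theorem}

In terms of the upper box dimension, the threshold is therefore $1$.

\begin{corollary}\label{cor:dim}
Property {\rm(a)} holds if $\dbox(\Lambda)<1$ and fails if $\dbox(\Lambda)>1$.
\end{corollary}

\subsection{An ordering from linear dynamics}

The ordering used for Lemma \ref{lem:order} and Corollary \ref{cor:dim} follows
the work of Bayart, Costa and Menet \cite{BCM} on common
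hypercyclic vectors. They have to visit the pieces of a multidimensional
parameter set one after another, and each jump between two pieces must be paid
for by a waiting time. They take a nested covering and list its cells
lexicographically. Large jumps are then rare, and their total cost is governed
by a geometric series. Here the parameter is the normal of a plank, time is
accumulated width, and a jump makes us lose part of the depth already reached.
The new difficulty is that the norm which measures the jumps depends on the
uncovered body. It is anisotropic and it changes during the construction.

Two ideas are taken from \cite{KP26}: estimating the volume removed by batches
of nearly parallel planks (which are used there in arbitrary order), and
observing that a plank can only cut a large face if an earlier plank has a
nearby normal. Other borrowed tools are credited where they appear.

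\subsection{The Basic Lemma}\label{sec:basic}

All our proofs go through a reformulation in terms of convex functions. Put
$k=d-1$ and write points as $(x,z)\in\RR^k\times\RR$. A plank which is not
parallel to the $z$-axis has the form $\{\varphi(x)-w\leq z\leq\varphi(x)\}$
with $\varphi$ affine. We call $a=\nabla\varphi$ its \emph{slope} and $w$ its
\emph{height}; its width is $w/\sqrt{1+\|a\|_2^2}$. For a convex body
$S\subset\RR^k$, define the norm
\[\|b\|_S=\max_{x,y\in S}\langle b,x-y\rangle.\]

Let $\Omega\subset\RR^k$ be a box and let $f:\Omega\to\RR$ be convex and
continuous. A \emph{move} with a plank of slope $a$ and height $w$ replaces $f$
by $\max(f,\varphi)$, where $\varphi$ is affine, $\nabla\varphi=a$ and
$\varphi\leq f+w$ on $\Omega$. The move is \emph{full} if $\varphi$ is as large
as possible. A \emph{process} is a sequence $0=f_0\leq f_1\leq\dots\leq f_q$
produced by moves with distinct planks.

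\begin{lemma}[Basic Lemma]\label{lem:basic}
Let $H>0$ and $K=\Omega\times[0,H]$. Consider a finite family of planks, none
parallel to the $z$-axis.
\begin{enumerate}[(i)]
\item If some process ends with $f_q\geq H$, then the family admits a
non-dissective covering of $K$.
\item Assume that $w+\|a\|_\Omega\leq H/4$ for every plank. If the family admits
a non-dissective covering of $K$, then some process ends with $f_q\geq H/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $P_j=\{\varphi_j-w_j\leq z\leq\varphi_j\}$. Since
$\varphi_j-w_j\leq f_{j-1}$, induction gives
$K_j=\{(x,z)\in K:\ z>\varphi_i(x)\text{ for all }i\leq j\}$. This set is convex,
and it is empty for $j=q$.

(ii) Let $P_p$ be the first plank of the covering which meets
$\Pi=\Omega\times\{H/2\}$. As $K_p$ is connected or empty, $K_{p-1}$ has no point
strictly below $P_p$ or no point strictly above it. The central symmetry of $K$
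maps each plank to a translate of itself, so we may assume the former. For
$j<p$, the plank $P_j$ passes either below $\Pi$ or above $\Pi$. Set $f_0=0$,
$f_j=\max(f_{j-1},\varphi_j)$ in the first case and $f_j=f_{j-1}$ in the second.
Then $f_j<H/2$ and $K_j$ contains $\{(x,z):x\in\Omega,\ f_j(x)<z\leq H/2\}$. If
$P_j$ passes below $\Pi$, the connected set $K_j\supset\Pi$ has no point strictly
below $P_j$. Hence neither has $K_{j-1}$, and $\varphi_j-w_j\leq f_{j-1}$. So we
have defined a process. In the same way $f_{p-1}\geq\varphi_p-w_p$, and
$\varphi_p-w_p\geq H/4$ on $\Omega$ because $P_p$ meets $\Pi$.
\end{proof}

In any non-dissective covering, $K_j$ lies on one side of $P_j$, so all the sets
$K_j$ are convex. Consequently a non-dissective covering of $K$ is also one of
every convex subset of $K$. The notion is moreover invariant under affine maps.

We shall often use John's theorem \cite{John}: a convex body $D\subset\RR^m$
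contains an ellipsoid whose concentric dilate by $m$ contains $D$. In particular
every convex body of $\RR^d$ lies between a rectangular box and its dilate by
$d^{3/2}$. It is therefore enough to prove Theorem \ref{thm:body} for a box with
sides $r_1\geq\dots\geq r_d$, where it reads
\begin{equation}\label{eq:box}
N(K,\veps)\asymp L_1+(L_1\cdots L_d)^{1/2},\qquad L_i=\max(r_i/\veps,1).
\end{equation}

\section{Characterization of the sets of normals for which a large total width
suffices}

For a bounded set $\Lambda$, let $\len(\Lambda)$ be the supremum, over its
finite subsets, of the length of a shortest polygonal path through the subset.
By the Arzel\`a--Ascoli theorem, $\Lambda$ lies on a Lipschitz curve if and only
if $\len(\Lambda)<+\infty$. This property is preserved by finite unions and by
Lipschitz maps. Cover the sphere by finitely many caps, so small that, after a
rotation which brings the centre of a cap to the vertical, the normals in this
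cap have slopes with $\|a\|_1\leq1/8$. On each cap the slope is a bi-Lipschitz
function of the normal, and the height of a plank lies between its width and
twice its width.

\begin{proof}[Proof of Theorem \ref{thm:curve}]
$(b)\Rightarrow(a)$. One of the caps carries a fixed proportion of the total
width. Keep only the corresponding planks and order them so that
$\sum_j\|a_{j+1}-a_j\|_1\leq L$, where $L$ depends only on $\Lambda$. Take
$\Omega=[-1,1]^k$ and make full moves in this order. With
$\mu_j=\min_\Omega(f_{j-1}-\langle a_j,\cdot\rangle)$ we have
$f_j\geq\langle a_j,\cdot\rangle+\mu_j+w_j$. Hence
\[\mu_1\geq-1,\qquad \mu_{j+1}\geq\mu_j+w_j-\|a_{j+1}-a_j\|_1,\]
so that $f_q\geq\sum_jw_j-L-2$. If the total width is large enough, the Basic
Lemma gives a non-dissective covering of a cube containing $B^d$.

$(a)\Rightarrow(b)$. Suppose that $\len(\Lambda)=+\infty$, and choose a cap whose
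intersection with $\Lambda$ has the same property. By (a) and a dilation, a large
total width is also sufficient for the cube $\Omega\times[0,1]$,
$\Omega=[0,1]^k$.

A tree can be traversed by a path of twice its length. So there is a finite set
$\mathcal A$ of nonzero slopes, coming from $\Lambda$, such that a minimum
spanning tree of $\mathcal A\cup\{0\}$ for the $\ell_1$-distance has an
arbitrarily large length $L$. Root this tree at $0$, and let $s_a\leq 1/4$ be the
length of the edge from $a$ to its parent (this is Bird's allocation
\cite{Bird}). For $Q\subset\mathcal A$,
\begin{equation}\label{eq:bird}
\text{every path through $Q\cup\{0\}$ has length at least }\sum_{a\in Q}s_a.
\end{equation}
Indeed, replacing the parent edges of the points of $Q$ by such a path leaves a
connected spanning graph.

Give the plank of slope $a$ the height $\theta s_a$, where
$\theta=(16kL)^{-1/2}$. The total height $\theta L$ tends to infinity with $L$,
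whereas each height tends to $0$. For $L$ large, (a) and the Basic Lemma thus
provide a process with $f_q\geq1/4$. Let $\delta_j=f_j-f_{j-1}$, and let $Q(x)$
be the set of slopes of the moves for which $\delta_j(x)>0$. For almost every
$x$, the successive distinct values of $\nabla f_j(x)$ are $0$ and the elements
of $Q(x)$. By \eqref{eq:bird},
\[\sum_j\|\nabla\delta_j(x)\|_1\geq\sum_{a\in Q(x)}s_a
\geq\frac{f_q(x)}\theta\geq\frac1{4\theta}.\]
On the other hand $\delta_j$ is the positive part of a concave function and
$\delta_j\leq w_j$. Its variation on any segment is thus at most $2w_j$, and
$\int_\Omega\|\nabla\delta_j\|_1\leq2kw_j$. Integrating, we get
$1/(4\theta)\leq2k\theta L$, which contradicts the choice of $\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
A Lipschitz curve has upper box dimension at most $1$, which gives the second
assertion. If $\dbox(\Lambda)<\sigma<1$, then $\Lambda$ meets $O(2^{p\sigma})$
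dyadic cubes of side $2^{-p}$. List a finite subset of $\Lambda$ in the
lexicographic order of the nested dyadic cubes. There are $O(2^{p\sigma})$ pairs
of consecutive points which are first separated at generation $p$, and each is
at distance $O(2^{-p})$. Since $\sum_p2^{p(\sigma-1)}$ converges,
$\len(\Lambda)<+\infty$.
\end{proof}

\section{On the number of planks which is necessary}

In this section $\Omega=\prod_{i=1}^k[0,\ell_i]$ with all $\ell_i\geq1$, and
$\gamma=1/(8k)$. We prove that, for well chosen slopes, $n$ planks of height $1$
remove a volume of order at most $n^2$, up to an error term.

\begin{proposition}\label{prop:lower}
For every $n\geq1$ there are $a_1,\dots,a_n\in[0,\gamma]^k$ such that every
process using planks with these slopes and with heights at most $1$ satisfies
\[\int_\Omega f_q\leq Cn^2+2k|\Omega|\log|\Omega|.\]
\end{proposition}

We shall follow the planks which act successively above a fixed point of
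$\Omega$. Their slopes are recorded as follows. To points $b_0,\dots,b_M$ of
$[0,\gamma]^k$ we associate $v_m=b_m-b_{m-1}$ and the positive definite matrices
\begin{equation}\label{eq:G}
G_0=\mathrm{diag}(\ell_1^{-2},\dots,\ell_k^{-2}),\qquad
G_m=\tfrac1{50}\big(G_{m-1}+v_mv_m^T\big).
\end{equation}
They all have operator norm at most $1$. The telescoping of determinants in the
next proof is that of the elliptical potential lemma of online learning (see
\cite{APS}).

\begin{lemma}\label{lem:random}
There are $a_1,\dots,a_n\in[0,\gamma]^k$ such that, for all $M\geq0$ and all
distinct indices $i_0,\dots,i_M$, the matrices associated with
$a_{i_0},\dots,a_{i_M}$ satisfy
\[\prod_{m=0}^M(\det G_m)^{-1/2}\leq(Cn)^{M+1}|\Omega|^{2k}.\]
\end{lemma}

\begin{proof}
There is $\kappa=\kappa(k)>0$ such that, for every positive definite $G$,
\[p_G(v)=\kappa(\det G)^{-1/2}(1+v^TG^{-1}v)^{-k}\]
is a probability density on $\RR^k$. Take the $a_i$ independent and uniformly
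distributed in $[0,\gamma]^k$, and put
$\Phi(i_0,\dots,i_M)=\prod_{m=1}^Mp_{G_{m-1}}(v_m)$. Integrating successively in
$a_{i_M},\dots,a_{i_1}$ shows that $\mathbb E\,\Phi\leq\gamma^{-kM}$. Hence
\[\mathbb E\sum_{M\geq1}\ \sum_{i_0,\dots,i_M\text{ distinct}}
\frac{\Phi(i_0,\dots,i_M)}{(2n\gamma^{-k})^M}\leq n\sum_{M\geq1}2^{-M}=n.\]
We can therefore fix the $a_i$ so that $\Phi\leq n(2n\gamma^{-k})^M$ for all
sequences; for $M=0$ this is trivial. Now
$1+v_m^TG_{m-1}^{-1}v_m=50^k\det G_m/\det G_{m-1}$, so that
\[\Phi=(\kappa50^{-k^2})^M\left(\frac{\det G_0}{\det G_M}\right)^k
\prod_{m=0}^{M-1}(\det G_m)^{-1/2}.\]
The lemma follows, since $\det G_0=|\Omega|^{-2}$ and
$(\det G_M)^{-k}\geq(\det G_M)^{-1/2}$.
\end{proof}

We also need an estimate for the regions introduced by Macbeath \cite{Mac}.

\begin{lemma}\label{lem:macbeath}
Let $D\subset\RR^k$ be a convex body, let $\delta:D\to[0,1]$ be concave with
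$W=\int_D\delta>0$, and set $\mathcal M(x)=(D-x)\cap(x-D)$. Then
\[\int_D\delta(x)\log|\mathcal M(x)|\,dx\geq W\log(cW).\]
\end{lemma}

\begin{proof}
Put the origin at the centre of a John ellipsoid $\mathcal E\subset D$, and let
$0<s<1$. If $x\in(1-s)D$, then $\mathcal M(x)\supset s\mathcal E$, so
$|\mathcal M(x)|\geq(s/k)^k|D|$. The other points of $D$ have measure at most
$ks|D|$. Thus the nonnegative function $\log(|D|/|\mathcal M(x)|)$ has an
exponential tail, and its integral over $D$ is at most $C|D|$. Comparison with a
cone gives $\sup\delta\leq(k+1)W/|D|$. The integral in the statement is therefore
at least $W\log|D|-CW$, and $|D|\geq W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Take the slopes of Lemma \ref{lem:random} and a process
$f_j=\max(f_{j-1},\varphi_j)$. Put $\delta_j=f_j-f_{j-1}\leq1$ and
\[T_j(x)=\{y:\ x\pm y\in\Omega,\ f_j(x+y)+f_j(x-y)-2f_j(x)\leq1\}.\]

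Fix $x\in\Omega$ and $\tau\in(0,1]$. Let $j_0<\dots<j_M$ be the indices $j$ such
that $(f_{j-1}(x),f_j(x)]$ contains a point of $\tau+\mathbb Z$, if there are
any. Since the increments are at most $1$,
\[f_{j_m}(x)=\varphi_{j_m}(x)\in[\tau+m,\tau+m+1).\]
Define $v_m$ and $G_m$ by \eqref{eq:G} with $b_m=\nabla\varphi_{j_m}$. We claim
that
\begin{equation}\label{eq:ellipsoid}
y^TG_my\leq k\qquad\text{for all }y\in T_{j_m}(x).
\end{equation}
For $m=0$ this holds because $|y_i|\leq\ell_i$. Let $m\geq1$, $j=j_m$,
$j'=j_{m-1}$ and $y\in T_j(x)$. We have $f_{j'}\leq f_j$ and
$f_j(x)-f_{j'}(x)\leq2$. Hence $f_{j'}(x+y)+f_{j'}(x-y)-2f_{j'}(x)\leq5$, and by
convexity $y/5\in T_{j'}(x)$. Moreover
\[\varphi_{j'}(x+y)\leq f_j(x+y)\leq2\varphi_j(x)+1-\varphi_j(x-y)
=\varphi_j(x+y)+1.\]
Applied to $y$ and $-y$, this gives $|\langle v_m,y\rangle|\leq3$. By induction
$y^TG_my\leq(25k+9)/50\leq k$, which proves the claim.

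By \eqref{eq:ellipsoid}, $|T_{j_m}(x)|\leq C(\det G_m)^{-1/2}$, and Lemma
\ref{lem:random} yields
\[\sum_{m}\log\frac{|T_{j_m}(x)|}{Cn}\leq2k\log|\Omega|.\]
This is also true when the sum is empty. An index $j$ is selected for a set of
$\tau$ of measure $\delta_j(x)$. Integrating in $\tau$ and in $x$, we obtain
\[\sum_j\int_\Omega\delta_j(x)\log\frac{|T_j(x)|}{Cn}\,dx
\leq2k|\Omega|\log|\Omega|.\]
Let $W_j=\int_\Omega\delta_j$ and discard the indices with $W_j=0$. On the convex
body $D_j=\{\varphi_j\geq f_{j-1}\}$, the function $\delta_j$ is concave and
$f_j$ is affine, so $T_j(x)\supset(D_j-x)\cap(x-D_j)$. Outside $D_j$,
$\delta_j$ vanishes. By Lemma \ref{lem:macbeath}, the $j$-th integral is at least
$W_j\log(W_j/(Cn))$. There are at most $n$ terms, so Jensen's inequality gives,
for $W=\sum_jW_j=\int_\Omega f_q$,
\[W\log\frac W{Cn^2}\leq2k|\Omega|\log|\Omega|.\]
Thus $W\leq eCn^2$ or $W\leq2k|\Omega|\log|\Omega|$.
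\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:body}]
We prove the lower bound in \eqref{eq:box} and we scale so that $\veps=1/2$.
Planks orthogonal to the longest side show that $N(K,\veps)\geq L_1$. Let $d'$
be the number of sides with $r_i\geq1$. If $d'\leq1$, there is nothing more to
prove. Otherwise we restrict to a face spanned by these $d'$ sides and to normals
parallel to this face. So we may assume that all the sides are at least $1$, and
we have to prove $N(K,\veps)^2\geq c|K|$.

Write $K=\Omega\times[0,H]$, where $H$ is the longest side. We may assume that
$H$ exceeds any given constant, the claim being trivial otherwise. Take
$n=N(K,\veps)$ planks with the slopes of Proposition \ref{prop:lower}. They have
height at most $1$, and $\|a_i\|_\Omega\leq H/8$. By the Basic Lemma, some process
ends with $f_q\geq H/4$. Hence
\[\frac{H|\Omega|}4\leq Cn^2+2k^2|\Omega|\log H,\]
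and for $H$ large this gives $n^2\geq cH|\Omega|$.
\end{proof}

\section{A covering theorem in several dimensions}

In this section $U=[-1,1]^k$, and again $\Omega=\prod_{i=1}^k[0,\ell_i]$ with
$\ell_i\geq1$. The upper bound will follow from the next statement.

\begin{proposition}\label{prop:upper}
There is $C_1=C_1(d)$ with the following property. Let $H\geq\max_i\ell_i$. For
any $n\geq C_1\big(H+(H|\Omega|)^{1/2}\big)$ planks with slopes in $U$ and heights
at least $1$, some process ends with $f_q\geq H$.
\end{proposition}

A move allowed for height $1$ is allowed for any greater height, so we assume
that all heights are equal to $1$.

\subsection{Where does the exponent come from?}

This subsection is heuristic and is not used in the proofs. Suppose that the $n$
slopes are evenly spread in $U$, and that we want to remove a cap of depth $t$
whose base is a cube of side $s$. The useful slopes lie in a cube of side about
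$t/s$. Each plank gains depth $1$, while a jump from slope $b$ to slope $b'$
loses about $s\|b-b'\|$. In an arbitrary order, a single jump may cancel the work
of $t$ planks. In the lexicographic order of a nested covering, the average jump
is only $n^{-1/k}$. So the gains exceed the losses as long as $s^k$ is at most of
order $n$. Each plank then removes a volume of order $n$, and $n$ planks remove
$n^2$. For a ball of radius $1/\veps$, this leads to $n=\veps^{-d/2}$.

In reality the slopes are not evenly spread and the bases of the caps may be very
eccentric. We shall choose the depth so that the base has a prescribed area,
select a cap for which many slopes are available, and adapt the nested covering
to the shape of this cap.

\subsection{About the sections of a convex function}

Fix a convex function $f:\Omega\to\RR$ with $|f(x)-f(y)|\leq\|x-y\|_1$. All the
functions produced by our processes are of this kind. For $a\in\RR^k$, let $x_a$
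minimize $f-\langle a,\cdot\rangle$ on $\Omega$. For $t>0$, set
\[g_a(x)=f(x)-f(x_a)-\langle a,x-x_a\rangle,\qquad
S(a,t)=\{x\in\Omega:\ g_a(x)\leq t\}.\]
These convex bodies are the sections of Monge--Amp\`ere theory, and Lemmas
\ref{lem:stable} and \ref{lem:select} below follow the engulfing and covering
arguments which are classical there \cite{CG}. We record three facts.
\begin{enumerate}
\item[(S1)] For $s\geq1$, $|S(a,st)|\leq s^k|S(a,t)|$. In particular $|S(a,t)|$
is continuous in $t$.
\item[(S2)] If $a\in U$, then $S(a,t)$ contains a box with sides
$\min(\ell_i,t/(2k))$, and $S(a,t)=\Omega$ for $t\geq2k\max_i\ell_i$.
\item[(S3)] If $S'\subset S''$ are convex bodies of $\RR^k$, then
$\|\cdot\|_{S''}\leq\lambda\|\cdot\|_{S'}$ with $\lambda=k|S''|/|S'|$.
Equivalently, $S''-S''\subset\lambda(S'-S')$.
\end{enumerate}
Fact (S1) follows from convexity, by a dilation centred at $x_a$. Fact (S2)
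follows from $g_a(x)\leq2\|x-x_a\|_1$. Fact (S3) holds because the volume of a
convex body is between $1/k$ and $1$ times the product of its width in a
direction by its largest cross-section orthogonal to that direction.

\begin{lemma}\label{lem:stable}
Let $S=S(a,t)$ and let $b\in\RR^k$ satisfy $\|b-a\|_S\leq t/4$. Put
$\chi_b(x)=f(x_a)+\langle b,x-x_a\rangle$. Then
\[|f-\chi_b-g_a|\leq t/4\ \text{ on }S,\qquad
f-\chi_b\geq3t/4\ \text{ on }\Omega\setminus S,\]
and $S(b,t/2)\subset S\subset S(b,2t)$.
\end{lemma}

\begin{proof}
The first inequality holds because $\psi=f-\chi_b$ equals
$g_a-\langle b-a,\cdot-x_a\rangle$. If $x\in\Omega\setminus S$, the segment
$[x_a,x]$ contains a point $x'$ with $g_a(x')=t$. Then $\psi(x')\geq3t/4$ and
$\psi(x_a)=0$, so $\psi(x)\geq3t/4$ by convexity. It follows that
$\min\psi\in[-t/4,0]$. Hence $g_b=\psi-\min\psi$ is at most $3t/2$ on $S$ and at
least $3t/4$ outside $S$.
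\end{proof}

The next lemma says that a sequence of planks acts like one thick plank, provided
that its total height pays for its jumps.

\begin{lemma}\label{lem:block}
Let $S=S(a,t)$. Let $b_1,\dots,b_q$ satisfy $\|b_j-a\|_S\leq t/4$ and
\[q\geq t+\sum_{j=1}^{q-1}\|b_{j+1}-b_j\|_S.\]
Starting from $f$, the full moves with slopes $b_1,\dots,b_q$ increase the
integral over $\Omega$ by at least $4^{-k-1}t|S|$.
\end{lemma}

\begin{proof}
Let $F_0=f$ and $\mu_j=\min_\Omega(F_{j-1}-\chi_{b_j})$. The $j$-th move produces
$F_j=\max(F_{j-1},\chi_{b_j}+\mu_j+1)$. By Lemma \ref{lem:stable},
$\mu_1\geq-t/4$. Looking separately at $\Omega\setminus S$ and at $S$, we also get
\[\mu_{j+1}\geq\min\big(3t/4,\ \mu_j+1-\|b_{j+1}-b_j\|_S\big).\]
If $\mu_j+1<3t/4$ for all $j$, the minimum is always given by the second term.
Summing, we find $\mu_q+1\geq-t/4+t$, a contradiction. So
$F_q\geq\chi_{b_j}+3t/4$ for some $j$. On $S(a,t/4)$ we have
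$f-\chi_{b_j}\leq t/2$, hence $F_q\geq f+t/4$ there. Finally
$|S(a,t/4)|\geq4^{-k}|S|$ by (S1).
\end{proof}

\subsection{An ordering lemma}

We now adapt the ordering of \cite{BCM} to an arbitrary norm and an arbitrary
convex set. For a Euclidean cube, the resulting bound is the classical one for
the shortest path through a finite set \cite{Few}.

\begin{lemma}\label{lem:order}
Let $Z$ be the unit ball of a norm $\|\cdot\|$ on $\RR^k$, and let $Y$ be a convex
body with $Y=-Y$ and $Z\subset4kY$. Any $\nu$ points of a translate of $Y$, not
necessarily distinct, can be listed as $b_1,\dots,b_\nu$ with
\[\sum_{j=1}^{\nu-1}\|b_{j+1}-b_j\|\leq\frac\nu4+C\frac{|Y|}{|Z|}.\]
\end{lemma}

\begin{proof}
Diagonalize simultaneously John ellipsoids of $Z$ and $Y$. This gives linear
coordinates in which $\|\cdot\|\leq\frac14\|\cdot\|_\infty$, $|Z|\asymp1$, and
the ellipsoid of $Y$ is parallel to the axes. Since $Z\subset4kY$, its semi-axes
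are at least $c$. Hence the points lie in a box $R$, parallel to the axes, whose
sides belong to $\{1,2,4,\dots\}$ and whose volume is at most $C|Y|/|Z|$.

Cut $R$ into two equal boxes by halving a longest side. Do the same with both
halves, and continue until all the pieces are unit cubes. At generation $p$ we
obtain boxes $R_\bi$, $\bi\in\{1,2\}^p$, where $R_{\bi,1}$ denotes the lower half
and $R_{\bi,2}$ the upper half of $R_\bi$. These boxes have the same volume and
the same longest side $s_p$. List the unit cubes lexicographically.

Two consecutive cubes are the last cube of $R_{\bi,1}$ and the first cube of
$R_{\bi,2}$ for some $\bi$, and each $\bi$ occurs once. The former sits at the
highest corner of $R_{\bi,1}$ and the latter at the lowest corner of $R_{\bi,2}$.
So their centres differ by $1$ in the coordinate which was halved, and by less
than the corresponding side of $R_\bi$ in every other coordinate. Their
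$\ell_\infty$-distance is thus at most $|R_\bi|/s_p$, and the jumps of generation
$p$ have total size at most $|R|/s_p$. Each of the values $2,4,8,\dots$ is taken
by $s_p$ at most $k$ times. The path through the centres therefore has
$\ell_\infty$-length at most $k|R|\sum_{m\geq1}2^{-m}=k|R|$.

Assign each point to a cube containing it, and list the points cube by cube.
Each point is within $1/2$ of the centre of its cube, so this list has
$\ell_\infty$-length at most $\nu+k|R|$.
\end{proof}

\subsection{A selection lemma}

Let $1\leq A\leq|\Omega|$. For $a\in U$, let $t_a$ be the least $t\geq1$ with
$|S(a,t)|\geq A$, and put
\[S_a=S(a,t_a),\qquad Z_a=\{b:\ \|b\|_{S_a}\leq1\},\qquad
Y_a=2U\cap\frac{t_a}4Z_a.\]
If $t_a>1$, then $|S_a|=A$ by (S1).

\begin{lemma}\label{lem:select}
Let $\mathcal A$ be a family of $n\geq1$ slopes in $U$, counted with
multiplicity, with $t_a>1$ for all $a\in\mathcal A$. There is $a\in\mathcal A$
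such that $a+Y_a$ contains at least $cn|Y_a|$ members of $\mathcal A$.
\end{lemma}

\begin{proof}
Let $\theta=1/(1+k4^k)$. Suppose that $a,a'\in\mathcal A$, that $t_{a'}\leq t_a$,
and that $a+\theta Y_a$ and $a'+\theta Y_{a'}$ have a common point $b$. We claim
that $a'\in a+Y_a$. By Lemma \ref{lem:stable}, the set $S''=S(b,2t_a)$ contains
both $S_a$ and $S_{a'}$, and
\[|S''|\leq4^k|S(b,t_a/2)|\leq4^k|S_a|=4^k|S_{a'}|.\]
By (S3), $\|\cdot\|_{S_a}\leq\|\cdot\|_{S''}\leq k4^k\|\cdot\|_{S_{a'}}$. Hence
\[\|a'-a\|_{S_a}\leq\frac{\theta t_a}4+k4^k\,\frac{\theta t_{a'}}4
\leq\frac{t_a}4.\]
Since also $a'-a\in2U$, the claim follows.

Now go through $\mathcal A$ by decreasing $t_a$, and keep $a$ whenever
$a+\theta Y_a$ misses the sets already kept. The kept sets are disjoint subsets
of $3U$, so $\sum|Y_a|\leq(6/\theta)^k$, the sum being over the kept slopes. By
the claim, the corresponding sets $a+Y_a$ cover $\mathcal A$. One of them
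contains at least $(\theta/6)^kn|Y_a|$ members.
\end{proof}

Together, the last three lemmas produce a batch of planks in which each plank
removes on average a volume of order $A$.

\begin{lemma}\label{lem:batch}
There is $C_0=C_0(d)$ with the following property. Let $1\leq A\leq|\Omega|$ and
suppose that $n\geq C_0A$ planks with slopes in $U$ are available. Then, for some
$q\geq1$, there are $q$ moves with distinct planks which, starting from $f$,
increase the integral over $\Omega$ by at least $4^{-k-2}qA$.
\end{lemma}

\begin{proof}
If $t_a=1$ for an available slope $a$, the full move with this slope raises $f$
by at least $1/2$ on $S(a,1/2)$. This set has measure at least $2^{-k}A$, so we
may take $q=1$.

Otherwise, let $a$ be given by Lemma \ref{lem:select}, and write $t,S,Z,Y$ for
$t_a,S_a,Z_a,Y_a$. The body $Z$ is the polar of $S-S$, so John's theorem gives
$|Z|\geq c/|S|=c/A$. The number $\nu$ of available slopes in $a+Y$ thus satisfies
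\begin{equation}\label{eq:nu}
\nu\geq cC_0\frac{|Y|}{|Z|}.
\end{equation}
By (S2), $S$ contains a cube of side $1/(2k)$. Hence $Z\subset2kU$ and, since
$t\geq1$, $Z\subset4kY$.

Next we check that
\begin{equation}\label{eq:t}
t\leq C\frac{|Y|}{|Z|}.
\end{equation}
Say $\ell_1=\max_i\ell_i$. By (S2), $t\leq2k\ell_1$, and $S$ contains a segment of
length $t/(2k)$ in the direction $e_1$. Thus $\|e_1\|_S\geq t/(2k)$, and some
multiple $y\in Y$ of $e_1$ has $\|y\|_S\geq t/(4k)$. On the other hand (S3),
applied to $Z/(4k)\subset Y$, gives $Y\subset C(|Y|/|Z|)Z$. This proves
\eqref{eq:t}.

Let $q=\lceil3t\rceil\leq4t$. If $C_0$ is large enough, then \eqref{eq:nu} and
\eqref{eq:t} give $\nu\geq q$, and Lemma \ref{lem:order} provides a list of the
$\nu$ slopes whose length for $\|\cdot\|_S$ is at most $\nu/3$. This list
contains $\lfloor\nu/q\rfloor\geq\nu/(2q)$ disjoint blocks of $q$ consecutive
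terms. One of the blocks has length at most $2q/3\leq q-t$. Lemma
\ref{lem:block} applies to it, and the integral increases by at least
$4^{-k-1}tA\geq4^{-k-2}qA$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:body}}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Take $C_1\geq2C_0$ and put $A=\min(|\Omega|,n/(2C_0))$. Then $A\geq1$ and
$nA\geq C_1H|\Omega|$. Starting from $f_0=0$, apply Lemma \ref{lem:batch} to the
current function as long as at least $n/2$ planks are unused. When we stop, more
than $n/2$ planks have been used. The final function $f$ therefore satisfies
\[\int_\Omega f\geq4^{-k-3}nA\geq4^{-k-3}C_1H|\Omega|.\]
The oscillation of $f$ is at most $\sum_i\ell_i\leq kH$. So $f\geq H$ as soon as
$C_1\geq4^{k+3}(k+1)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:body}]
We prove the upper bound in \eqref{eq:box}. We may assume that $\veps=1$ and,
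enlarging the box, that $K=\prod_{i=1}^d[0,L_i]$. Let $V=L_1\cdots L_d$ and
consider $n\geq C_2(L_1+V^{1/2})$ planks of width $1$, where $C_2=C_2(d)$ is
large.

To a plank with unit normal $u$ we associate an index $j$ which maximizes
$L_j|u_j|$, and the number $h\in\{1,2,4,\dots\}$ such that $h\leq1/|u_j|<2h$.
Since $L_j|u_j|\geq d^{-1/2}$, we have $h\leq\sqrt d\,L_j$. As
$\sum_hh^{-1/2}<4$, some pair $(j,h)$ is shared by at least $nh^{-1/2}/(4d)$
planks. We keep only these.

Take the $j$-th coordinate as $z$. The planks then have height at least $h$, and
their slopes satisfy $|a_i|\leq\beta_i:=\min(2h,L_j/L_i)$ for $i\neq j$. In the
variables $z'=z/h$ and $x_i'=\beta_ix_i/h$, the heights are at least $1$ and the
slopes lie in $U$. The image of $K$ is contained in $\Omega\times[0,H]$, where
\[H=\sqrt d\,L_j/h,\qquad \ell_i=\sqrt d\,\min(2L_i,L_j/h)\in[1,H]
\quad(i\neq j).\]
We have $H\leq\sqrt d\,L_1h^{-1/2}$ and $H|\Omega|\leq(2\sqrt d)^dV/h$. Hence
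\[H+(H|\Omega|)^{1/2}\leq Ch^{-1/2}(L_1+V^{1/2}).\]
If $C_2$ is large enough, Proposition \ref{prop:upper} applies to the planks we
kept, and the Basic Lemma concludes the proof.
\end{proof}

For normals restricted to a set $\Lambda$, Corollary \ref{cor:dim} shows that
$O(\veps^{-1})$ planks of width $\veps$ suffice when $\dbox(\Lambda)<1$, whereas
the whole sphere requires the order $\veps^{-d/2}$. We do not know what happens
in between.

\begin{question}
Let $1<\sigma<d-1$. What is the infimum of the exponents $\alpha$ such that, for
every $\Lambda\subset S^{d-1}$ with $\dbox(\Lambda)\leq\sigma$ and all small
$\veps$, any $\lceil\veps^{-\alpha}\rceil$ planks of width $\veps$ with normals
in $\Lambda$ admit a non-dissective covering of $B^d$?
\end{question}

\begin{thebibliography}{99}

\bibitem{APS} Y. Abbasi-Yadkori, D. P\'al and C. Szepesv\'ari,
\emph{Improved algorithms for linear stochastic bandits},
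Advances in Neural Information Processing Systems 24 (2011).

\bibitem{Bang} T. Bang, \emph{A solution of the ``plank problem''},
Proc. Amer. Math. Soc. 2 (1951), 990--993.

\bibitem{BCM} F. Bayart, F. Costa Jr. and Q. Menet,
\emph{Common hypercyclic vectors and dimension of the parameter set},
arXiv preprint, March 2021.

\bibitem{Bird} C. G. Bird,
\emph{On cost allocation for a spanning tree: a game theoretic approach},
Networks 6 (1976), 335--350.

\bibitem{CG} L. A. Caffarelli and C. E. Guti\'errez,
\emph{Real analysis related to the Monge--Amp\`ere equation},
Trans. Amer. Math. Soc. 348 (1996), 1075--1092.

\bibitem{Few} L. Few,
\emph{The shortest path and the shortest road through $n$ points},
Mathematika 2 (1955), 141--144.

\bibitem{Gr} H. Groemer,
\emph{On coverings of convex sets by translates of slabs},
Proc. Amer. Math. Soc. 82 (1981), 261--266.

\bibitem{John} F. John,
\emph{Extremum problems with inequalities as subsidiary conditions},
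Studies and Essays Presented to R. Courant, Interscience, 1948, 187--204.

\bibitem{KP17} A. Kupavskii and J. Pach,
\emph{From Tarski's plank problem to simultaneous approximation},
Amer. Math. Monthly 124 (2017), 494--505.

\bibitem{KP26} A. Kupavskii and J. Pach,
\emph{Non-dissective coverings by planks},
SoCG 2026, LIPIcs 367, Article 67; arXiv:2511.20047.

\bibitem{Mac} A. M. Macbeath, \emph{A theorem on non-homogeneous lattices},
Ann. of Math. 56 (1952), 269--293.

\bibitem{MP} E. Makai Jr. and J. Pach,
\emph{Controlling function classes and covering Euclidean space},
Studia Sci. Math. Hungar. 18 (1983), 435--459.

\end{thebibliography}

\end{document}
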